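\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathscr{C}}
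\newcommand{\Mm}{\mathscr{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\dimv}{\underline{\dim}\,}

\title[Cluster monomials in tensor squares]
{Cluster monomials in tensor squares and monoidal reachability of acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study monoidal categorifications of cluster algebras arising from quantum affine
algebras or symmetric quiver Hecke algebras. Sakamoto proved that, in acyclic type, every real simple
module is a cluster monomial. We extend this theorem to all simple modules: in acyclic type, the tensor
square of any simple module, real or imaginary, has a cluster monomial both as a submodule and as a
quotient. The exponent two is optimal, and the statement is false without the acyclicity assumption.

The proof has two parts. We determine, in every type, when a given cluster monomial embeds in a tensor
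product of two simple modules. Then we show that every pointed element of an acyclic cluster algebra
becomes dominant in some seed, by studying the kernel and the cokernel of a general morphism from a
quiver representation to an Auslander--Reiten translate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec : intro}

Monoidal categorifications of cluster algebras were introduced by Hernandez--Leclerc \cite{HL10}.
Two large families are known. One consists of the categories
$\Cc_{\mathfrak g}^{[a,b],\mathfrak s}$ of finite-dimensional modules over quantum affine algebras
\cite{KKOP24}. The other consists of the categories $\Cc_w$ of graded modules over symmetric quiver Hecke
algebras in characteristic $0$ \cite{KKKO18}. Let $\Cc$ be one of them, with $[a,b]$ finite. We use the
symbol $\otimes$ for the product in both cases and disregard grading shifts.

A simple module $L$ is \emph{real} when $L\otimes L$ is simple, and \emph{imaginary} when it is not.
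It is \emph{reachable} when its class is a cluster monomial. Reachable modules are real, and the converse
is a well-known conjecture.

\begin{Conj}[{cf.\ \cite[Conjecture 5.2]{HL16}, \cite[Conjecture 1.1]{Sak26}}]\label{Conj : reach}
Every real simple module in $\Cc$ is reachable.
\end{Conj}

Sakamoto proved this for a list of categories of affine cluster type \cite{Sak25}, and then whenever the
cluster algebra is of acyclic type \cite[Theorem 8.26]{Sak26}. Earlier, for bipartite quivers, Nakajima
\cite{Nak11} had characterized the reachable modules by the canonical decomposition of dimension vectors.
Outside finite type there are imaginary modules as well. The first examples are due to Leclerc
\cite{Lec03}, and in them the square has a lower term made of frozen variables. We prove that, in acyclic
type, the square of any simple module has a reachable term :

\begin{Thm}[Theorem~\ref{Thm : main}]\label{Thm : intro main}
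Assume that $\Cc$ is of acyclic type. For every $L\in\Irr\Cc$, there is a reachable module $S$ with
\[
S\hookrightarrow L\otimes L\twoheadrightarrow S .
\]
Moreover, $\fd(L,S)\leq\fd(L,L)$.
\end{Thm}

If $L$ is real, then $L\otimes L\simeq S$, and so $L$ is reachable. Thus Sakamoto's theorem is the real case
of Theorem~\ref{Thm : intro main}. Our proof of the existence of $S$ does not use that theorem, nor the
maximal real sets and Newton polytopes on which its proof is based. The inequality leads to a quantitative
statement, in which $\fd(L,L)$ bounds the distance from $L$ to the cluster variables :

\begin{Thm}[Corollary~\ref{Cor : systole}]
Assume that some seed has a non-empty connected acyclic quiver which is not of affine type. For every
$L\in\Irr\Cc$, there is a module $M$ corresponding to an unfrozen cluster variable such that
$\fd(L,M)\leq\fd(L,L)$.
\end{Thm}

Let us explain the proof. For a seed $t$, we write $M_t^{\mathbf s}$ for the reachable module with exponent
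$\mathbf s$ in the cluster at $t$. The Laurent expansion of a simple module $L$ at $t$ has two extremal
exponents, $\deg^tL$ and $\codeg^tL$. First, we prove the following in every type :

\begin{Thm}[Theorem~\ref{Thm : socle}]
Let $L_1,L_2\in\Irr\Cc$. Then $M_t^{\mathbf s}$ is a submodule of $L_1\otimes L_2$ if and only if
$\mathbf s=\deg^tL_1+\codeg^tL_2$.
\end{Thm}

Hence we have to find a seed at which $\deg^tL+\codeg^tL$ has no negative entry. We then say that $L$ is
\emph{dominant} at $t$. For an acyclic seed and a general regular representation, this is the
system of inequalities which defines Kac's fundamental region (Remark~\ref{Rem : Kac}). Kac moves an
imaginary root into this region by arbitrary simple reflections, but mutations realize directly only the
reflections at sinks and sources. We show that mutations nevertheless suffice, once we allow seeds which
are not acyclic :

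\begin{Thm}[Theorem~\ref{Thm : dominant}]
In an upper cluster algebra of acyclic type with a compatible pair, every compatibly pointed element is
dominant at some seed.
\end{Thm}

The seed is obtained from a general morphism $X\to\tau X'$, where $X$ and $X'$ are general representations
of the same dimension vector. The key point is that its cone in the cluster category is rigid, although $X$
and $X'$ are not (Theorem~\ref{Thm : rigid cone}). We use the theory of general representations of Kac and
Schofield \cite{Kac82, Sch92}. Our use of the finiteness of inversion sets in Lemma~\ref{Lem : filling} was
suggested by the work of Reading--Speyer on the Tits cone \cite{RS11}. The monoidal part rests on the lemmas
of Kang--Kashiwara--Kim--Oh \cite{KKKO15} and on the duality of Kashiwara--Kim--Oh--Park
\cite{KKOP21, KKOP23}.

Theorem~\ref{Thm : intro main} is sharp in two respects. The exponent $2$ cannot be replaced by $1$, since
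imaginary modules exist. Also, the acyclicity cannot be removed: for each $n$, there is a simple module in
some $\Cc_w$ none of whose first $n-1$ tensor powers has a real composition factor
(Example~\ref{Ex : GLn}). In an arbitrary $\Cc$, we prove the conclusion for the modules which are supported
on a subquiver of acyclic type. We do not prove Conjecture~\ref{Conj : reach} for any category which is not
of acyclic type.

\section{Monoidal categorification of cluster algebras}\label{Sec : prelim}

\subsection{Settings in this paper}
Let $\Cc$ be as in the introduction; see \cite[\S 4.1]{Sak26} for details. Let $\Mm$ be the ambient category,
that is, $\Cc_{\mathfrak g}$ in the quantum affine case and $R\text{-gmod}$ in the quiver Hecke case. In the
latter case, a morphism means a homogeneous homomorphism of any degree. We denote by $\fd$ the invariant of
\cite{KKKO18, KKOP20}, by $L\nabla M$ the head of $L\otimes M$, and by $L\Delta M$ its socle.

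\begin{Prop}[{\cite[\S 3]{KKKO15}}]\label{Prop : head}
Let $M\in\Irr\Mm$ be real.
\begin{enumerate}
\item[(i)] For $L\in\Irr\Mm$, the heads and the socles of $M\otimes L$ and $L\otimes M$ are simple, and
$M\nabla L\simeq L\Delta M$, $L\nabla M\simeq M\Delta L$.
\item[(ii)] The map $L\mapsto L\nabla M$ is injective on $\Irr\Mm$.
\end{enumerate}
\end{Prop}

\begin{Lem}[{\cite[\S 3]{KKKO15}, \cite[Lemma 3.1.5]{KKKO18}}]\label{Lem : three}
Let $M_1,M_2,M_3\in\Mm$ be non-zero.
\begin{enumerate}
\item[(i)] Let $A\subset M_1\otimes M_2$ and $B\subset M_2\otimes M_3$ be submodules with
$A\otimes M_3\subset M_1\otimes B$. Then there is a submodule $K\subset M_2$ such that
$A\subset M_1\otimes K$ and $K\otimes M_3\subset B$.
\item[(ii)] Assume that $M_2$ is simple. If $A\to M_1\otimes M_2$ and $M_2\otimes M_3\to B$ are non-zero,
then so is the composition $A\otimes M_3\to M_1\otimes M_2\otimes M_3\to M_1\otimes B$. If
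$M_1\otimes M_2\to A$ and $B\to M_2\otimes M_3$ are non-zero, then so is the composition
$M_1\otimes B\to M_1\otimes M_2\otimes M_3\to A\otimes M_3$.
\end{enumerate}
\end{Lem}

\subsection{Pointed elements}\label{ssec : pointed}
Let $\{(\mathbf x_t,\widetilde B_t,\Lambda_t)\mid t\in\T\}$ be a $\Lambda$-cluster pattern with index set
$J=J_{\uf}\sqcup J_{\mathrm{fr}}$, as in \cite[\S 5.1]{Sak26}. In particular, the matrix
$\widetilde B_t=(b^t_{ij})$ has full rank and its principal part $B_t$ is skew-symmetric. The pattern is
\emph{of acyclic type} if the quiver of $B_t$ is acyclic for some $t$. We set
\[
\mathcal U\coloneqq\bigcap_{t\in\T}\Z[x_{i;t}^{\pm1}\mid i\in J],\qquad
\widehat y_{k;t}\coloneqq\mathbf x_t^{\widetilde B_te_k}\quad(k\in J_{\uf}),
\]
and we write $\pr\colon\Z^J\to\Z^{J_{\uf}}$ for the projection.

An element $u\in\mathcal U$ is \emph{pointed} at $t$ if it is the product of a Laurent monomial
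$\mathbf x_t^{\deg^tu}$ and a polynomial in the $\widehat y_{k;t}$ with constant term $1$. It is
\emph{bipointed} at $t$ if, for some $\mathbf f^t(u)\in\Z_{\geq0}^{J_{\uf}}$,
\[
u=\mathbf x_t^{\deg^tu}\sum_{0\leq\mathbf v\leq\mathbf f^t(u)}c_{\mathbf v}\,\widehat{\mathbf y}_t^{\mathbf v},
\qquad c_0=c_{\mathbf f^t(u)}=1 .
\]
In this case we put $\codeg^tu\coloneqq\deg^tu+\widetilde B_t\mathbf f^t(u)$. We say that $u$ is
\emph{compatibly pointed} if it is pointed at all seeds, and $\mathbf g=\deg^tu$ and
$\mathbf g'=\deg^{\mu_kt}u$ always satisfy
\begin{equation}\label{eq : tropical}
g'_k=-g_k,\qquad g'_i=g_i+[-b^t_{ik}]_+g_k+b^t_{ik}[g_k]_+\quad(i\neq k).
\end{equation}

\begin{Prop}[{\cite[Proposition 3.4.8]{Qin24}}]\label{Prop : Qin}
Assume that the pattern is injective-reachable. Then a compatibly pointed element is bipointed at all seeds.
Two compatibly pointed elements with the same degree have the same codegree at every seed.
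\end{Prop}

The assumption holds for the patterns of acyclic type, and for the pattern categorified by $\Cc$
\cite[Remark 5.16]{Sak26}.

\begin{Def}
Let $u$ be bipointed at $t$. We say that $u$ is \emph{dominant} at $t$ if
\[
\pr(\deg^tu+\codeg^tu)\in\Z_{\geq0}^{J_{\uf}} .
\]
\end{Def}

\subsection{Degrees of simple modules}
We identify the Grothendieck ring of $\Cc$, specialized at $q=1$ in the quiver Hecke case, with the cluster
algebra in which the frozen variables are not inverted. Let $M_{i;t}$ be the real module with class
$x_{i;t}$, and let $M_t^{\mathbf a}\coloneqq\bigotimes_{i\in J}M_{i;t}^{\otimes a_i}$ for
$\mathbf a\in\Z_{\geq0}^J$. It is a real simple module. We call it a \emph{frozen module} if
$\pr\mathbf a=0$. For $L\in\Irr\Cc$, we write $\deg^tL$ for $\deg^t[L]$, and similarly for $\codeg^t$ and
$\mathbf f^t$.

\begin{Prop}[{\cite{KK19, Cao}, \cite[\S 5.5, Theorems 7.5, 7.6]{Sak26}}]\label{Prop : simples}
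Let $L\in\Irr\Cc$ and $t\in\T$.
\begin{enumerate}
\item[(i)] $[L]$ is compatibly pointed, and frozen variables occur in its Laurent expansions with
non-negative exponents. If $F$ is a frozen module, then $F\otimes L\simeq L\otimes F$ is simple.
\item[(ii)] If all entries of $\mathbf a$ are large enough, then
\[
M_t^{\mathbf a}\nabla L\simeq M_t^{\mathbf a+\deg^tL},\qquad
M_t^{\mathbf a}\Delta L\simeq M_t^{\mathbf a+\codeg^tL}.
\]
\item[(iii)] $\fd(L,M_t^{\mathbf a})=\mathbf f^t(L)^{\mathsf T}\pr\mathbf a$ for all
$\mathbf a\in\Z_{\geq0}^J$.
\item[(iv)] $\fd(L,L)\geq2\,\mathbf f^t(L)^{\mathsf T}\pr\deg^tL$.
\end{enumerate}
\end{Prop}

Here (iii) is Cao's formula for a pair with one reachable member. Part (iv) follows from the lower bound for
$\fd$ by the tropical $F$-invariant (\cite[Theorem 7.6]{Sak26}, see also \cite{CFM}), by keeping only the
top monomial of the $F$-polynomial.

\section{Cluster monomials in tensor products}\label{Sec : socle}

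In this section, the cluster type of $\Cc$ is arbitrary.

\begin{Lem}[{\cite{KKOP21, KKOP23}}]\label{Lem : dual}
For $L\in\Irr\Cc$, there are $L^\vee\in\Irr\Mm$, a frozen module $F$ and non-zero morphisms
\[
L^\vee\otimes L\longrightarrow F,\qquad F\longrightarrow L\otimes L^\vee .
\]
In the quantum affine case, we can take $F$ to be trivial and $L^\vee$ to be a dual of $L$.
\end{Lem}

\begin{proof}
The category $\Cc_{\mathfrak g}$ is rigid, so we only consider $\Cc_w$. Its localization at the frozen
modules is rigid, and its simple objects are those of $\Cc_w$ up to inverses of frozen modules
\cite{KKOP21, KKOP23}. By the definition of the localization, the evaluation morphism of $L$ is represented,
after multiplying by frozen modules, by a non-zero morphism $L^\vee\otimes L\to F$ with $L^\vee$ simple. The
graded dual reverses convolution products and fixes simple modules. Applying it, we get the second morphism.
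\end{proof}

The next argument is taken from the proof of \cite[Theorem 3.2]{KKKO15}.

\begin{Lem}\label{Lem : cancel}
Assume $\Cc=\Cc_w$. Let $F$ be a frozen module and let $Y=L_1\otimes L_2$ with $L_1,L_2\in\Irr\Cc$. Then every
submodule $N$ of $F\otimes Y$ is of the form $F\otimes K$ for a submodule $K$ of $Y$.
\end{Lem}

\begin{proof}
The renormalized $R$-matrices $L_i\otimes F\to F\otimes L_i$ are isomorphisms, so their composition
$r\colon Y\otimes F\to F\otimes Y$ is an isomorphism. Since $F$ is real, the renormalized $R$-matrix of
$F\otimes F$ is a non-zero scalar. Therefore the renormalized $R$-matrix
$(F\otimes Y)\otimes F\to F\otimes(F\otimes Y)$ is a non-zero multiple of $F\otimes r$. By the functoriality
of $R$-matrices, it sends $N\otimes F$ into $F\otimes N$. That is, $N\otimes F\subset F\otimes r^{-1}(N)$. By
Lemma~\ref{Lem : three}(i), there is $K\subset Y$ with $N\subset F\otimes K$ and
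$K\otimes F\subset r^{-1}(N)$. Comparing dimensions, we obtain $N=F\otimes K$.
\end{proof}

\begin{Thm}\label{Thm : socle}
Let $L_1,L_2\in\Irr\Cc$, $t\in\T$ and $\mathbf s\in\Z_{\geq0}^J$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\mathbf s=\deg^tL_1+\codeg^tL_2$,
\item[(ii)] $M_t^{\mathbf s}$ is a submodule of $L_1\otimes L_2$,
\item[(iii)] $M_t^{\mathbf s}$ is a quotient of $L_2\otimes L_1$.
\end{enumerate}
\end{Thm}

\begin{proof}
We omit $t$, and we set $S\coloneqq M^{\mathbf s}$, $\mathbf g\coloneqq\deg L_1$ and
$\mathbf c\coloneqq\codeg L_2$. Take $\mathbf b\in\Z_{\geq0}^J$ with large entries. By
Propositions~\ref{Prop : head}(i) and~\ref{Prop : simples}(ii),
\begin{equation}\label{eq : two}
L_2\nabla M^{\mathbf b}\simeq M^{\mathbf b+\mathbf c},\qquad
L_1\Delta M^{\mathbf b+\mathbf c}\simeq M^{\mathbf b+\mathbf c+\mathbf g}.
\end{equation}
Take $L_1^\vee$ and $F$ for $L_1$ as in Lemma~\ref{Lem : dual}.

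Assume (ii). By Lemma~\ref{Lem : three}(ii), the composition
\[
S\otimes M^{\mathbf b}\longrightarrow L_1\otimes L_2\otimes M^{\mathbf b}
\longrightarrow L_1\otimes M^{\mathbf b+\mathbf c}
\]
is non-zero. Its source is the simple module $M^{\mathbf s+\mathbf b}$, so (i) follows from \eqref{eq : two}.

Assume (i). Then $S\otimes M^{\mathbf b}\simeq M^{\mathbf b+\mathbf c+\mathbf g}$ embeds in
$L_1\otimes M^{\mathbf b+\mathbf c}$. By Lemma~\ref{Lem : three}(ii), the composition
\[
L_1^\vee\otimes S\otimes M^{\mathbf b}\longrightarrow
L_1^\vee\otimes L_1\otimes M^{\mathbf b+\mathbf c}\longrightarrow F\otimes M^{\mathbf b+\mathbf c}
\]
is non-zero. Its target is simple. Its source has a simple head, because $S\otimes M^{\mathbf b}$ is real,
and this head is $(L_1^\vee\nabla S)\nabla M^{\mathbf b}$. Together with \eqref{eq : two}, this gives
\[
(L_1^\vee\nabla S)\nabla M^{\mathbf b}\simeq F\otimes M^{\mathbf b+\mathbf c}
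\simeq(F\otimes L_2)\nabla M^{\mathbf b}.
\]
Hence $L_1^\vee\nabla S\simeq F\otimes L_2$ by Proposition~\ref{Prop : head}(ii). Using
Lemma~\ref{Lem : three}(ii) once more, we get a non-zero morphism
\[
F\otimes S\longrightarrow L_1\otimes L_1^\vee\otimes S\longrightarrow
L_1\otimes F\otimes L_2\simeq F\otimes L_1\otimes L_2 .
\]
In the quantum affine case $F$ is trivial, and (ii) follows. In the quiver Hecke case, the image is
$F\otimes K$ for some $K\subset L_1\otimes L_2$ by Lemma~\ref{Lem : cancel}. Then $[F][K]=[F][S]$, and thus
$K\simeq S$.

It remains to compare (ii) and (iii). In the quiver Hecke case, they are exchanged by the graded dual. In the
quantum affine case, we have
\[
\begin{aligned}
\Hom(S,L_1\otimes L_2)&\simeq\Hom(L_1^\vee\otimes S,L_2),\\
\Hom(L_2\otimes L_1,S)&\simeq\Hom(L_2,S\otimes L_1^\vee).
\end{aligned}
\]
Since $L_1^\vee\nabla S\simeq S\Delta L_1^\vee$, one of these spaces is non-zero if and only if the other is.
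\end{proof}

\section{General morphisms to the Auslander--Reiten translate}\label{Sec : quiver}

\subsection{General representations}
Let $Q$ be a finite acyclic quiver. We denote by $\langle\ ,\ \rangle$ its Euler form and by
$(x,y)=\langle x,y\rangle+\langle y,x\rangle$ the symmetrization. Let $\alpha_i$ be the simple roots, $W_Q$
the Weyl group, and $\Phi\in W_Q$ the Coxeter transformation, so that
\begin{equation}\label{eq : Coxeter}
\langle x,\Phi y\rangle=-\langle y,x\rangle .
\end{equation}
Let $\Rep(d)$ be the space of complex representations of dimension vector $d$. The generic dimensions of
$\Hom$ and $\Ext^1$ on $\Rep(d)\times\Rep(e)$ are denoted by $\hom(d,e)$ and $\ext(d,e)$. A property holds
for a \emph{very general} point if it holds outside a countable union of proper closed subsets.

\begin{Prop}[{\cite[Chapters 4, 5]{Kac90}, \cite{Kac82}}]\label{Prop : Kac}
\begin{enumerate}
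\item[(i)] The set of positive imaginary roots is stable under $W_Q$, and $(y,y')\leq0$ for any two of them.
Each of them has a $W_Q$-conjugate $y$ with $(y,\alpha_i)\leq0$ for all $i$.
\item[(ii)] If $Q$ is connected and the radical of $(\ ,\ )$ contains a non-zero dimension vector, then $Q$ is
of affine type.
\item[(iii)] A general representation is a direct sum of bricks $X_j$ with $\Ext^1(X_i,X_j)=0$ for $i\neq j$.
Their dimension vectors are Schur roots, and $X_j$ is rigid if and only if its root is real.
\end{enumerate}
\end{Prop}

\begin{Prop}[{\cite[Theorems 3.3, 5.2, 5.4, 6.1]{Sch92}}]\label{Prop : Schofield}
Let $d,e$ be dimension vectors.
\begin{enumerate}
\item[(i)] A general representation of dimension vector $d+e$ has a subrepresentation of dimension vector $d$
if and only if $\ext(d,e)=0$.
\item[(ii)] If $\gamma$ is the rank of a general morphism between general representations of dimension
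vectors $d$ and $e$, then $\ext(d,e)=-\langle d-\gamma,e-\gamma\rangle$.
\item[(iii)] We have $\ext(d,e)=\max_{d'}(-\langle d',e\rangle)=\max_{e'}(-\langle d,e'\rangle)$. Here $d'$
runs over the dimension vectors of subrepresentations of a general point of $\Rep(d)$, and $e'$ over those of
quotients of a general point of $\Rep(e)$.
\item[(iv)] If $d$ is an imaginary Schur root, then $\hom(d,d)=0$.
\end{enumerate}
\end{Prop}

For (iv), note that a general point of $\Rep(d)$ is stable for the weight
$\langle d,-\rangle-\langle-,d\rangle$, and that there is no dense orbit.

\begin{Lem}[{cf.\ \cite[Lemma 4.1, Corollary 4.2]{HR82}}]\label{Lem : order}
Let $X_1,\ldots,X_s$ be pairwise non-isomorphic bricks with $\Ext^1(X_i,X_j)=0$ for $i\neq j$. After
reordering, we have $\Hom(X_i,X_j)=0$ for $i<j$.
\end{Lem}

\begin{proof}
By \cite[Lemma 4.1]{HR82}, a non-zero morphism $X_i\to X_j$ with $i\neq j$ is injective or surjective. The
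same holds for $i=j$, since $X_i$ is a brick. An oriented cycle of non-zero non-invertible morphisms would
contain a proper surjection followed by a proper injection. Their composition is non-zero and is neither
injective nor surjective. Hence there is no such cycle.
\end{proof}

\subsection{Filling dimension vectors}

\begin{Def}
A dimension vector $d$ is called \emph{filling} if all its entries are positive and there is no real Schur
root $\beta$ with $\ext(\beta,d)=\ext(d,\beta)=0$.
\end{Def}

If $d$ is filling, then a general representation of dimension vector $d$ has no rigid summand. Hence $d$ is a
sum of positive imaginary roots.

\begin{Lem}\label{Lem : filling}
Assume that $Q$ is connected and not of affine type, and let $d$ be filling.
\begin{enumerate}
\item[(i)] $\hom(d,d)=0$.
\item[(ii)] $(d,y)<0$ for every positive imaginary root $y$.
\end{enumerate}
\end{Lem}

\begin{proof}
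(i) Let $d_1,\ldots,d_s$ be the dimension vectors of the summands of a general representation. For $i\neq j$,
we have $\hom(d_i,d_j)+\hom(d_j,d_i)=(d_i,d_j)\leq0$. Also $\hom(d_i,d_i)=0$ by
Proposition~\ref{Prop : Schofield}(iv). Hence $\hom(d,d)=0$.

(ii) We know that $(d,y)\leq0$. Suppose that $(d,y)=0$. Choose $v\in W_Q$ with $(vy,\alpha_i)\leq0$ for all
$i$. By Proposition~\ref{Prop : Kac}(ii), we have $(vy,\alpha_j)<0$ for some $j$. The vector $vd$ has
non-negative entries and is orthogonal to $vy$, so its $j$-th entry vanishes. Consider the linear form
\[
\lambda(x)\coloneqq(vx)_j .
\]
Then $\lambda(d)=0$. A positive root $\beta$ with $\lambda(\beta)<0$ is an inversion of $v$. Thus there are
only finitely many such $\beta$, and they are all real.

Fix $z\in\Z^{Q_0}$ with $\lambda(z)<0$. For large $m$, the vector $md+z$ is a dimension vector and
$\lambda(md+z)<0$. Therefore a general representation of dimension vector $md+z$ has an indecomposable summand
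whose root $\beta$ satisfies $\lambda(\beta)<0$. The same real Schur root $\beta$ occurs for infinitely many
$m$, and for these $m$ we have
\[
\ext(\beta,md+z)=\ext(md+z,\beta)=0 .
\]
By Proposition~\ref{Prop : Schofield}(iii), each of $\ext(\beta,-)$ and $\ext(-,\beta)$ is the maximum of
finitely many linear forms. Dividing by $m$ and letting $m\to\infty$, we obtain
$\ext(\beta,d)=\ext(d,\beta)=0$. This contradicts the assumption that $d$ is filling.
\end{proof}

\subsection{Rigidity of the cone}
Let $\mathcal C_Q$ be the cluster category of $Q$, with shift functor $\Sigma\simeq\tau$. It is a
$2$-Calabi--Yau triangulated category. For representations $A$ and $B$, we have by \cite[\S 1]{BMRRT}
\begin{equation}\label{eq : cluster hom}
\begin{aligned}
\Ext^1_{\mathcal C_Q}(A,B)&\simeq\Ext^1(A,B)\oplus\Ext^1(B,A)^*,\\
\Hom_{\mathcal C_Q}(A,B)&\simeq\Hom(A,B)\oplus\Ext^1(\tau A,B).
\end{aligned}
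\end{equation}
In the last term, $\tau$ is the translation of the module category, which kills projective summands. A
morphism of representations $\xi\colon X\to Y$ gives a triangle
\begin{equation}\label{eq : triangle}
S_\xi\longrightarrow X\xrightarrow{\ \xi\ }Y\longrightarrow\Sigma S_\xi,\qquad
S_\xi\coloneqq\operatorname{Ker}\xi\oplus\Sigma^{-1}\operatorname{Coker}\xi
\end{equation}
in $\mathcal C_Q$.

\begin{Thm}\label{Thm : rigid cone}
Assume that $Q$ is connected and not of affine type, and let $d$ be filling. For very general
$(X,Y)\in\Rep(d)\times\Rep(\Phi d)$, there is a morphism $\xi\colon X\to Y$ such that $S_\xi$ is a non-zero
rigid object of $\mathcal C_Q$.
\end{Thm}

\begin{proof}
Put $e\coloneqq\Phi d$. General points $X,X'\in\Rep(d)$ have no projective summand, so $\dimv\tau X'=e$.
Moreover $\Ext^1(X,\tau X')\simeq\Hom(X',X)^*=0$ by Lemma~\ref{Lem : filling}(i). Hence $\ext(d,e)=0$. Let
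$\gamma$ be the generic rank of morphisms from $d$ to $e$, and write
\[
d=\kappa+\gamma,\qquad e=\gamma+\varepsilon .
\]
By Proposition~\ref{Prop : Schofield}(ii), we have $\langle\kappa,\varepsilon\rangle=0$.

Fix a linear map $\xi$ of rank $\gamma$ between the underlying graded spaces. The pairs $(X,Y)$ for which $\xi$
is a morphism form a vector space $V$. In adapted bases, it consists of the pairs
\[
X=\begin{pmatrix}K&*\\0&I\end{pmatrix},\qquad Y=\begin{pmatrix}I&*\\0&C\end{pmatrix},
\]
where $(K,I,C)\in\Rep(\kappa)\times\Rep(\gamma)\times\Rep(\varepsilon)$ and the blocks $*$ are arbitrary. By
the definition of $\gamma$, the translates of $V$ under base change are dense in $\Rep(d)\times\Rep(e)$.
Therefore it is enough to consider a very general point of $V$. For such a point, the pair $(X,Y)$ and the
triple $(K,I,C)$ are both very general. Here $K$, $I$ and $C$ are the kernel, the image and the cokernel
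of $\xi$.

Since $\C Q$ is hereditary and $\Ext^1(X,Y)=0$, we have
\begin{equation}\label{eq : sub quot}
\Ext^1(K',C')=0\quad\text{for every submodule $K'$ of $X$ and quotient $C'$ of $Y$.}
\end{equation}
Together with $\langle\kappa,\varepsilon\rangle=0$, this gives
\begin{equation}\label{eq : orth}
\Hom(K,C)=\Ext^1(K,C)=0 .
\end{equation}
By \eqref{eq : Coxeter}, we have $(x,d)=\langle x,d-e\rangle$ for every $x\in\Z^{Q_0}$. Hence
\begin{align}
(x,d)&=\langle x,\kappa\rangle-\langle x,\varepsilon\rangle,\label{eq : d}\\
(x,\gamma)&=-\langle\kappa,x\rangle-\langle x,\varepsilon\rangle,\label{eq : gamma}\\
(x,e)&=\langle\varepsilon,x\rangle-\langle\kappa,x\rangle.\label{eq : e}
\end{align}

First we prove that $\gamma$ is a sum of positive imaginary roots. Otherwise $I=I_0\oplus I_1$, where $I_0$ is
a rigid brick and is Ext-orthogonal to $I_1$. Put $\rho\coloneqq\dimv I_0$. Then $(\rho,\gamma)\geq2$. We
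apply \eqref{eq : sub quot} to $K'=\xi^{-1}(I_0)$ and $C'=Y/I_1$. Using \eqref{eq : gamma}, we get
\[
0\leq\langle\kappa+\rho,\varepsilon+\rho\rangle
=\langle\kappa,\rho\rangle+\langle\rho,\varepsilon\rangle+1=1-(\rho,\gamma)<0,
\]
which is absurd. In particular,
\begin{equation}\label{eq : gamma im}
(y,\gamma)\leq0\quad\text{for every positive imaginary root $y$.}
\end{equation}

Next we prove that $K$ is rigid. Let $\beta_1,\ldots,\beta_s$ be the dimension vectors of its pairwise
non-isomorphic indecomposable summands, and write $\kappa=\sum_im_i\beta_i$ with $m_i>0$. By
Proposition~\ref{Prop : Kac}(iii), Lemma~\ref{Lem : order} and \eqref{eq : orth}, we may assume that
\[
\langle\beta_i,\beta_j\rangle=0\ \ (i<j),\qquad\langle\beta_i,\beta_j\rangle\geq0\ \ (i>j),\qquad
\langle\beta_i,\varepsilon\rangle=0 .
\]
Suppose that some $\beta_i$ is imaginary, and let $p$ be the largest such index. If
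$\langle\beta_p,\beta_p\rangle=0$, then $(\beta_p,d)=\langle\beta_p,\kappa\rangle\geq0$ by \eqref{eq : d}. This
contradicts Lemma~\ref{Lem : filling}(ii). Thus $\langle\beta_p,\beta_p\rangle<0$. Define
\[
y_p\coloneqq\beta_p,\qquad y_j\coloneqq y_{j-1}-(\beta_j,y_{j-1})\beta_j\quad(p<j\leq s).
\]
For $j>p$ the root $\beta_j$ is real, so each step is a reflection and $y_s$ is a positive imaginary root.
Since $y_{j-1}$ is a linear combination of $\beta_p,\ldots,\beta_{j-1}$, we have
$\langle y_{j-1},\beta_j\rangle=0$. Therefore
\[
\langle\beta_j,y_j\rangle=0,\qquad\langle\beta_i,y_j\rangle=\langle\beta_i,y_{j-1}\rangle\quad(i<j).
\]
It follows that $\langle\beta_i,y_s\rangle=0$ for $i\neq p$ and that
$\langle\beta_p,y_s\rangle=\langle\beta_p,\beta_p\rangle$. Also $\langle y_s,\varepsilon\rangle=0$. Now
\eqref{eq : gamma} gives
\[
(y_s,\gamma)=-m_p\langle\beta_p,\beta_p\rangle>0,
\]
contrary to \eqref{eq : gamma im}. Hence all $\beta_i$ are real, and $K$ is rigid.

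The module $C$ is rigid by the same argument for the transposed Euler form. Indeed, transposing the form and
exchanging $(d,\kappa)$ with $(e,\varepsilon)$ preserves \eqref{eq : gamma} and exchanges \eqref{eq : d} with
\eqref{eq : e}. Moreover, $e\in W_Qd$ also satisfies the inequality of Lemma~\ref{Lem : filling}(ii).

Finally we prove that $\Ext^1(\tau K,C)=0$. By Proposition~\ref{Prop : Schofield}(i), we have
$\Ext^1(K,I)=0$. Since $K$ is rigid, we get $\Ext^1(K,X)=0$, and hence $\Ext^1(\tau K,\tau X)=0$. Thus
$\Ext^1(\tau K,-)$ vanishes on a dense open subset of $\Rep(e)$. There are only countably many rigid modules
and $Y$ is very general, so $\Ext^1(\tau K,Y)=0$. The claim follows because $C$ is a quotient of $Y$.

By \eqref{eq : cluster hom}, the objects $K$ and $\Sigma^{-1}C$ are rigid in $\mathcal C_Q$, and
\[
\Ext^1_{\mathcal C_Q}(K,\Sigma^{-1}C)=\Hom_{\mathcal C_Q}(K,C)=0 .
\]
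By the $2$-Calabi--Yau property, $S_\xi$ is rigid. If $S_\xi=0$, then $\kappa=\varepsilon=0$, and so
$(d,-)=0$ by \eqref{eq : d}. This contradicts Lemma~\ref{Lem : filling}(ii).
\end{proof}

\section{Monoidal reachability of tensor squares}\label{Sec : main}

\subsection{Degrees and indices}\label{ssec : index}
Consider a $\Lambda$-cluster pattern of acyclic type. Fix $t_1\in\T$ such that $B_{t_1}$ is the matrix of an
acyclic quiver $Q^{\mathrm{op}}$. Starting from $T_{t_1}=\C Q$, mutation attaches a cluster-tilting object
$T_t=\bigoplus_{k\in J_{\uf}}T_{k;t}$ of $\mathcal C_Q$ to each $t\in\T$. Every basic cluster-tilting object
arises in this way, and every rigid object lies in $\operatorname{add}T_t$ for some $t$ \cite{BMRRT, CK06}. Let
$\ind_tZ\in\Z^{J_{\uf}}$ be the index of $Z\in\mathcal C_Q$ with respect to $T_t$. We follow the conventions of
\cite[\S 8]{Sak26}.

\begin{Prop}\label{Prop : index}
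Let $u\in\mathcal U$ be compatibly pointed. Let $X$ be the cone of a very general projective presentation of
index $\pr\deg^{t_1}u$. Then, for all $t\in\T$ and $k\in J_{\uf}$,
\[
\pr\deg^tu=\ind_tX,\qquad\pr\codeg^tu=-\ind_t\Sigma X,
\]
\[
\mathbf f^t(u)_k=\dim\Ext^1_{\mathcal C_Q}(T_{k;t},X).
\]
\end{Prop}

\begin{proof}
Let $u_X$ be the element of the generic basis with the same degree as $u$ at $t_1$. It is compatibly pointed,
and at every seed it is given by the cluster character of $X$; see \cite[Theorem 1.3 and its proof]{Plam13}
and \cite[Theorem 5.2.2]{Qin24}. That is, $\pr\deg^tu_X=\ind_tX$, and the $F$-polynomial of $u_X$ at $t$ is
that of the module $\Hom_{\mathcal C_Q}(T_t,\Sigma X)$. Since $\T$ is countable, one very general $X$ works for
all $t$. Thus $\mathbf f^t(u_X)$ is the dimension vector of this module. By \cite[\S\S 2--3]{Palu08}, we have
\[
\ind_tX+B_t\mathbf f^t(u_X)=-\ind_t\Sigma X .
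\]
So the claim holds for $u_X$. By Proposition~\ref{Prop : Qin}, the elements $u$ and $u_X$ have the same degrees
and codegrees. Since $\widetilde B_t$ has full rank, they also have the same $\mathbf f^t$.
\end{proof}

We call $Z\in\mathcal C_Q$ \emph{index-generic} if the vectors $\ind_tZ$ satisfy \eqref{eq : tropical}. In
this case $\ind_{t_1}Z$ determines all of them. We use the following observations.
\begin{itemize}
\item The cone of a very general presentation is index-generic, by the above proof.
\item A very general representation is index-generic, because very general representations are exactly the
cokernels of very general injective presentations \cite{DF15}. Its index at $t_1$ depends only on its
dimension vector.
\item If $Z$ is index-generic, then so is $\Sigma Z$. Indeed, $\Sigma$ permutes the cluster-tilting objects,
preserves their quivers and commutes with mutation.
\end{itemize}

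\begin{Rem}\label{Rem : Kac}
In Proposition~\ref{Prop : index}, suppose that $X$ is a regular module, and put
$\mathbf f=\dimv\tau X=\mathbf f^{t_1}(u)$. By \eqref{eq : Coxeter}, the $k$-th entry of
$\ind_{t_1}X-\ind_{t_1}\Sigma X$ is $-(\mathbf f,\alpha_k)$. Hence $u$ is dominant at $t_1$ if and only if
$(\mathbf f,\alpha_k)\leq0$ for all $k$.
\end{Rem}

\subsection{Dominant seeds}
For $t\in\T$ and $J'\subset J_{\uf}$, let $\T(t,J')$ be the set of seeds obtained from $t$ by mutations in
$J'$. Freezing $J_{\uf}\setminus J'$, we get a $\Lambda$-cluster pattern indexed by $\T(t,J')$.

\begin{Lem}\label{Lem : freeze}
Let $u$ be compatibly pointed and bipointed at all seeds. Assume that $\mathbf f^{t'}(u)_k=0$ for all
$t'\in\T(t,J')$ and $k\in J_{\uf}\setminus J'$. Then $u$ is compatibly pointed for the frozen pattern, with the
same degrees and codegrees. If it is dominant at $t'$ for the frozen pattern, then it is dominant at $t'$ for
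the original pattern.
\end{Lem}

\begin{proof}
At each $t'\in\T(t,J')$, the $F$-polynomial of $u$ involves only the $\widehat y_{j;t'}$ with $j\in J'$. This
proves the first claim.

For the second claim, it is enough to show that $x_{k;t'}$ has no negative exponent in the expansion of $u$ at
$t'$, for $k\in J_{\uf}\setminus J'$. Write $u=\sum_mc_mx_{k;t'}^m$, where $c_m$ is a Laurent polynomial in the
other variables. Since $u$ is a Laurent polynomial at $\mu_kt'$, the coefficient $c_m$ is divisible by
$1+\widehat y_{k;t'}$ for $m<0$. A non-zero multiple of $1+\widehat y_{k;t'}$ has two exponents which differ by
a non-zero multiple of $\widetilde B_{t'}e_k$. The element $u$ has no such pair of exponents, because
$\widetilde B_{t'}$ has full rank and $\mathbf f^{t'}(u)_k=0$. Hence $c_m=0$ for $m<0$.
\end{proof}

\begin{Thm}\label{Thm : dominant}
For a $\Lambda$-cluster pattern of acyclic type, every compatibly pointed element $u\in\mathcal U$ is dominant
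at some seed.
\end{Thm}

\begin{proof}
We argue by induction on $|J_{\uf}|$. There is nothing to prove if $J_{\uf}=\emptyset$. Let $X$ be as in
Proposition~\ref{Prop : index}.

First, suppose that $\Ext^1_{\mathcal C_Q}(U,X)=0$ for some indecomposable rigid object $U$. Write
$U=T_{k;t}$ and put $J'\coloneqq J_{\uf}\setminus\{k\}$. By Proposition~\ref{Prop : index}, we have
$\mathbf f^{t'}(u)_k=0$ for all $t'\in\T(t,J')$. A full subquiver of a quiver of acyclic type is again of
acyclic type \cite[Corollary 5.3]{BMR08}. Hence the claim follows from the induction hypothesis and
Lemma~\ref{Lem : freeze}.

Next, suppose that there is no such $U$. A rigid summand of $X$ would be Ext-orthogonal to $X$, so there is
none. Thus $X$ is a very general representation. Let $d$ be its dimension vector. Its restriction to each
connected component of $Q$ is filling, since otherwise we could take for $U$ some $\Sigma P_i$ or some rigid
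brick. In particular, $\Sigma X\simeq\tau X$ is an index-generic module of dimension vector $\Phi d$.

We construct a morphism $\xi\colon X'\to Y$ between index-generic modules of dimension vectors $d$ and $\Phi d$
such that $S_\xi$ is rigid. It is enough to do this on each connected component. On a component which is not
of affine type, we use Theorem~\ref{Thm : rigid cone}. On a component of affine type, $X$ is a direct sum of
modules in homogeneous tubes, and we take an isomorphism $X\to\tau X$.

Choose $t$ with $S_\xi\in\operatorname{add}T_t$. Then $\Hom_{\mathcal C_Q}(T_t,\Sigma S_\xi)=0$, so the index
is additive on the triangle \eqref{eq : triangle} by \cite[Proposition 2.2]{Palu08} :
\[
\ind_tX'=\ind_tS_\xi+\ind_tY .
\]
The objects $X'$, $Y$, $X$ and $\Sigma X$ are index-generic. Hence $\ind_tX'=\ind_tX$ and
$\ind_tY=\ind_t\Sigma X$. By Proposition~\ref{Prop : index}, we obtain
\begin{equation}\label{eq : theta}
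\pr(\deg^tu+\codeg^tu)=\ind_tS_\xi\in\Z_{\geq0}^{J_{\uf}} .
\end{equation}
\end{proof}

\subsection{Tensor squares}
We return to the pattern categorified by $\Cc$. The \emph{support} of $L\in\Irr\Cc$ at $t$ is the full
subquiver of the quiver of $B_t$ on the vertices $k$ with $\fd(L,M_{k;t})>0$. If $\Cc$ is of acyclic type, then
every support is of acyclic type by \cite[Corollary 5.3]{BMR08}.

\begin{Thm}\label{Thm : main}
Let $L\in\Irr\Cc$. Assume that $\Cc$ is of acyclic type or, more generally, that the support of $L$ at some
seed is of acyclic type. Then $L$ is dominant at some seed $t$. For any such $t$, the vector
$\mathbf s\coloneqq\deg^tL+\codeg^tL$ lies in $\Z_{\geq0}^J$, and the following hold:
\begin{enumerate}
\item[(i)] $M_t^{\mathbf s}$ is a submodule and a quotient of $L\otimes L$,
\item[(ii)] $\fd(L,M_t^{\mathbf s})\leq\fd(L,L)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $t_2$ be a seed at which the support of $L$ is of acyclic type, and let $J'$ be the vertex set of this
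support. For $k\in J_{\uf}\setminus J'$, the module $M_{k;t'}$ does not depend on $t'\in\T(t_2,J')$. Hence
$\mathbf f^{t'}(L)_k=0$ by Proposition~\ref{Prop : simples}(iii). By Theorem~\ref{Thm : dominant} and
Lemma~\ref{Lem : freeze}, the module $L$ is dominant at some $t$. The frozen entries of $\mathbf s$ are
non-negative by Proposition~\ref{Prop : simples}(i). Now (i) follows from Theorem~\ref{Thm : socle}.

Put $\mathbf f\coloneqq\mathbf f^t(L)$ and $\mathbf g\coloneqq\pr\deg^tL$, so that
$\pr\mathbf s=2\mathbf g+B_t\mathbf f$. Since $B_t$ is skew-symmetric, Proposition~\ref{Prop : simples}(iii)
and (iv) give
\[
\fd(L,M_t^{\mathbf s})=\mathbf f^{\mathsf T}(2\mathbf g+B_t\mathbf f)
=2\,\mathbf f^{\mathsf T}\mathbf g\leq\fd(L,L).
\]
\end{proof}

\begin{Cor}[{\cite[Theorem 8.26]{Sak26}}]
If $\Cc$ is of acyclic type, then every real simple module is reachable.
\end{Cor}

\begin{proof}
If $L$ is real, then $[L]^2=\mathbf x_t^{\mathbf s}$ by Theorem~\ref{Thm : main}. A pointed Laurent polynomial
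whose square is a monomial is itself a monomial. Hence $[L]=\mathbf x_t^{\mathbf s/2}$.
\end{proof}

\begin{Cor}\label{Cor : systole}
Assume that the quiver of some $B_t$ is non-empty, connected, acyclic and not of affine type. For every
$L\in\Irr\Cc$, there are $t'\in\T$ and $k\in J_{\uf}$ such that $\fd(L,M_{k;t'})\leq\fd(L,L)$.
\end{Cor}

\begin{proof}
Apply the proof of Theorem~\ref{Thm : dominant} to $u=[L]$. In its first case, there is an unfrozen variable
with $\fd(L,M_{k;t'})=0$. In its second case, we have $S_\xi\neq0$ by Theorem~\ref{Thm : rigid cone}. By
\eqref{eq : theta}, some unfrozen entry $s_k$ is positive at the seed $t'$ constructed there. Then
\[
\fd(L,M_{k;t'})\leq\fd(L,M_{t'}^{\mathbf s})\leq\fd(L,L)
\]
by Proposition~\ref{Prop : simples}(iii) and Theorem~\ref{Thm : main}(ii).
\end{proof}

\begin{Ex}
Consider the category of \cite[Example 8.25]{Sak26}. The Cartan matrix has rank $2$ and off-diagonal entries
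$-n$ with $n\geq3$, and $w=s_1s_2s_1s_2$. At the initial seed $t_0$, the quiver $Q$ has $n$ arrows from $2$ to
$1$. Let $L$ be a simple module with $\pr\deg^{t_0}L=(-1,n-1)^{\mathsf T}$. Then $\dimv X=(n^2-n-1,n-1)$ and
$\dimv\tau X=(1,1)$, so $\ind_{t_0}\Sigma X=(1-n,1)^{\mathsf T}$. Hence $L$ is dominant at $t_0$. For some
frozen module $F$, the module
\[
S=M_{1;t_0}^{\otimes(n-2)}\otimes M_{2;t_0}^{\otimes(n-2)}\otimes F
\]
is a submodule and a quotient of $L\otimes L$. We have $\fd(L,S)=2(n-2)$, which is the lower bound for
$\fd(L,L)$ found in that example.
\end{Ex}

\begin{Ex}\label{Ex : GLn}
Let $\mathfrak g$ be of type $A_1^{(1)}$ and $w=(s_0s_1)^n$. After inverting the frozen variables, the
Grothendieck ring of $\Cc_w$ is that of the coherent Satake category of $\mathrm{GL}_n$ \cite{CW19}, and the
classes of simple objects correspond \cite{FF21}. The objects supported at the base point of the affine
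Grassmannian form a copy of the monoidal category of representations of $\mathrm{GL}_n$. Let $L\in\Irr\Cc_w$
correspond, up to frozen variables, to the standard representation $\C^n$. The composition factors of
$L^{\otimes m}$ correspond to the irreducible summands of $(\C^n)^{\otimes m}$. Such a summand has an
irreducible square only if it is one-dimensional, and this is impossible for $0<m<n$. Therefore none of
$L,L^{\otimes2},\ldots,L^{\otimes(n-1)}$ has a real composition factor. For $n\geq3$, the conclusion of
Theorem~\ref{Thm : intro main} fails in $\Cc_w$.
\end{Ex}

\begin{Rem}
By Example~\ref{Ex : GLn}, a version of Theorem~\ref{Thm : intro main} for all $\Cc$ has to allow arbitrarily
high powers. One may ask whether every simple module has some positive tensor power with a reachable
composition factor. For real modules, this question is equivalent to Conjecture~\ref{Conj : reach}. We do not
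know the answer in general.
\end{Rem}

\end{document}
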